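\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{icorollary}[itheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bp}{{\bm{p}}}
\newcommand{\bv}{{\bm{v}}}
\newcommand{\bw}{{\bm{w}}}
\newcommand{\bz}{{\bm{z}}}
\newcommand{\bl}{{\bm{\lambda}}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\dimH}{\dim_{\mathrm{H}}}
\newcommand{\dimloc}{\dim_{\mathrm{loc}}}

\title[Fine $L^q$-spectra by counting]{Fine $L^q$-spectra of Gatzouras--Lalley measures\\ by counting approximate squares}
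\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jordan, Kolossv\'ary and Rutar recently expressed Olsen's fine $L^q$-spectrum of a separated Gatzouras--Lalley measure as a minimum over probability vectors.
We give a short proof of their theorem directly from the definition.
One inequality comes from counting approximate squares by their digit frequencies, and the other from the mass distribution principle.

A refinement of the same cover shows that the separation hypothesis can be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\{\Phi_i\}_{i\in\cI}$ be finitely many affine contractions of the plane and let $\bp=(p_i)_{i\in\cI}$ be a strictly positive probability vector.
These data determine a \emph{self-affine measure} $\mu_\bp$, the compactly supported probability measure which solves
\[
    \mu_\bp=\sum_{i\in\cI}p_i\,\mu_\bp\circ\Phi_i^{-1}.
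\]
This note concerns \emph{Gatzouras--Lalley measures}.
For these, $\Phi_i$ sends the unit square to a rectangle of width $a_i$ and height $b_i<a_i$, and the rectangles are stacked in columns without overlapping.
The precise conditions are in \S\ref{ss:GL}.

\subsection{Background on the fine $L^q$-spectrum}
The \emph{multifractal spectrum} of a measure $\mu$ records the size of the level sets of its local dimension:
\[
    f_\mu(\alpha)=\dimH\{x\in\supp\mu:\dimloc(\mu,x)=\alpha\},
    \qquad
    \dimloc(\mu,x)=\lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r}.
\]
To study it, Olsen \cite{Ol95} introduced Hausdorff-type measures in which a ball of radius $r$ costs $\mu(B)^qr^{-t}$.
The critical value of $t$ is the \emph{fine $L^q$-spectrum} $\vartheta_\mu(q)$; see \S\ref{ss:lq}.
The \emph{fine multifractal formalism} holds at $\alpha$ if $f_\mu(\alpha)$ equals $\vartheta_\mu^*(\alpha)=\inf_q\{q\alpha-\vartheta_\mu(q)\}$.

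\subsection{Earlier work on self-affine carpets}
Since $\vartheta_\mu(0)=-\dimH\supp\mu$, a formula for $\vartheta_\mu$ contains one for the dimension of the support.
That dimension was found by Bedford \cite{Be} and McMullen \cite{Mc} for carpets on a uniform grid, and by Lalley and Gatzouras \cite{LG} for the carpets considered here.
Bara\'nski \cite{Ba} treated a related planar family, and Das and Simmons \cite{DS} treated higher dimensions.

On Bedford--McMullen carpets, the multifractal formalism is due to King \cite{Ki} and Olsen \cite{Ol98} under a separation condition.
Jordan and Rams \cite{JR} later computed the multifractal spectrum without that condition.
For Gatzouras--Lalley measures with separation, the fine $L^q$-spectrum was determined by Jordan, Kolossv\'ary and Rutar \cite{JKR}.
Theirs is the only earlier proof that we know.

\subsection{Main results}
Write $\vartheta_\bp$ and $f_\bp$ for the two spectra of $\mu_\bp$.
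Let $\cP$ be the set of probability vectors on $\cI$, and let $\eta$ send each index to its column.
With the entropies $H$ and Lyapunov exponents $\chi_1,\chi_2$ of \S\ref{ss:ent}, put
\[
    u_\bz(\bw)=\frac{H(\eta(\bw),\eta(\bz))}{\chi_1(\eta(\bw))}+\frac{H(\bw,\bz)-H(\eta(\bw),\eta(\bz))}{\chi_2(\bw)},
    \qquad
    D(\bw)=u_\bw(\bw)
\]
for $\bw,\bz\in\cP$ with $\supp\bw\subset\supp\bz$.
(In \cite{JKR}, $D$ is called $v$.)
For $\bv\in\eta(\cP)$ and $q\in\R$, let $T_\bp(\bv,q)$ be the solution $t$ of
\begin{equation}\label{e:T}
    -\sum_{\ell\in\eta(\cI)}v_\ell\log\Bigl(\sum_{j\in\eta^{-1}(\ell)}p_j^qb_j^{-t}\Bigr)=qH(\bv,\eta(\bp)).
\end{equation}
There is exactly one, because the left side is a decreasing bijection of $\R$.
Our main purpose is to give a simple proof of the following theorem.

\begin{itheorem}[Jordan--Kolossv\'ary--Rutar \cite{JKR}]\label{it:main}
    If $\mu_\bp$ is a Gatzouras--Lalley measure with separation of principal projections, then for every $q\in\R$,
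    \begin{align*}
        \vartheta_\bp(q)
        &=\min_{\bw\in\cP}\bigl\{qu_\bp(\bw)-D(\bw)\bigr\}\\
        &=\min_{\bv\in\eta(\cP)}\Bigl\{\frac{qH(\bv,\eta(\bp))-H(\bv)}{\chi_1(\bv)}+T_\bp(\bv,q)\Bigr\}.
    \end{align*}
\end{itheorem}

The harder inequality is the lower bound for $\vartheta_\bp(q)$, which requires an efficient cover.
The function minimized in the first line splits as $\phi(\eta(\bw))+\psi(\bw)$, a column term plus a fibre term.
An approximate square has two frequency vectors: $\bv$ for its $n$ prescribed columns, and $\bw$ for its $k\le n$ prescribed digits.
A count of these squares produces the exponent $\phi(\bv)+\psi(\bw)$.
It is therefore enough to cover by squares with $\phi(\bv)\ge\phi(\eta(\bw))-\varepsilon$.
But $\phi(\bv)$ and $\phi(\eta(\bw))$ are the $n$th and $k$th terms of one bounded sequence, so this inequality holds when $n$ is large and the $n$th term is close to the upper limit.

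We add some comments on how this relates to earlier arguments.
\begin{enumerate}
    \item The lower bound in \cite{JKR} builds a family of tilted Bernoulli measures from the implicit function $T_\bp$ and proves a comparison inequality for them.
        It then selects and perturbs one such measure for each point.
        These measures are combined using the uniform densities of \cite{Ru} and a multifractal Billingsley lemma, which rests on the Besicovitch covering theorem.
        Here all of these steps are replaced by Lemmas~\ref{l:count} and~\ref{l:good}, and $T_\bp$ plays no part in the first formula.
    \item The upper bound in \cite{JKR} passes through the multifractal spectrum, a general inequality of Olsen, and double concave conjugation.
        We apply the mass distribution argument to Olsen's measure itself.
        The only outside facts in our proof of Theorem~\ref{it:main} are the strong law of large numbers and, for the second formula, Gibbs' inequality.
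    \item Several ingredients are borrowed.
        Choosing scales at which one of two terms is extremal goes back to \cite{Mc}; see also \cite[\S4]{Lu}.
        For $q=0$, the closest precedent for our version is the treatment of the planar case in \cite[\S7]{DS}.
        In \cite{JKR} the same idea is applied to $T_\bp$.
        Lemma~\ref{l:count} is an instance of the method of types \cite[\S2.1]{DZ}, written with the maximum likelihood weights of universal coding \cite{Sh}.
        Types were used for the ordinary $L^q$-spectrum in \cite{Ko,Ru}.
        Lemmas~\ref{l:sep} and~\ref{l:typical} are standard.
        The passage between the two formulas is the relative entropy computation of \cite{JKR}.
        For $q=0$, the second formula appears under additional hypotheses in \cite{Lu}.
\end{enumerate}

Our scales are chosen by looking at the columns alone, and with a little more care they can be made to avoid the places where columns touch.
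This removes the separation hypothesis, a problem left open in \cite{JKR}.

\begin{itheorem}\label{it:nosep}
    Both formulas in Theorem~\ref{it:main} hold for every Gatzouras--Lalley measure.
\end{itheorem}

\begin{icorollary}\label{ic:formalism}
    Let $\mu_\bp$ be any Gatzouras--Lalley measure.
    If $q\in\R$ and $\alpha=\vartheta_\bp'(q)$ exists, then $f_\bp(\alpha)=\vartheta_\bp^*(\alpha)$.
\end{icorollary}

The strategy of finding good scales away from the column boundaries follows \cite{JR}.
In contrast, Bhouri and Selmi \cite{BS} show that separation cannot be omitted from the multifractal formalism for Sierpi\'nski sponges in $\R^3$.

Sections~\ref{s:background} and~\ref{s:proof} contain the complete proof of Theorem~\ref{it:main}.
Section~\ref{s:nosep} is needed only for Theorem~\ref{it:nosep} and Corollary~\ref{ic:formalism}.

\section{Background and notation}\label{s:background}

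\subsection{Carpets and separation}\label{ss:GL}
Let $N=\#\cI\ge2$ and let $\Phi_i(x_1,x_2)=(S_i(x_1),V_i(x_2))$.
Here $S_i$ and $V_i$ are affine maps of $[0,1]$ into itself with slopes $a_i$ and $b_i$, where $0<b_i<a_i<1$.
Two indices belong to the same \emph{column} when their maps $S_i$ coincide.
The column of $i$ is $\eta(i)$, and $S_\ell$ and $a_\ell$ are well defined for a column $\ell$.
We apply $\eta$ to words letter by letter.

Let $\Lambda$ be the attractor and $\Lambda_1$ its projection to the first axis.

\begin{definition}
    The system is \emph{Gatzouras--Lalley} if the rectangles $\Phi_i((0,1)^2)$, $i\in\cI$, are pairwise disjoint, and so are the intervals $S_\ell((0,1))$, $\ell\in\eta(\cI)$.
    It has \emph{separation of principal projections} if in addition the sets $\Phi_i(\Lambda)$ are pairwise disjoint, and so are the sets $S_\ell(\Lambda_1)$.
\end{definition}

For a sequence $\gamma$, write $\gamma|n$ for its first $n$ letters.
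A word in a subscript denotes a product or composition, as in $a_{\gamma|n}=a_{\gamma_1}\cdots a_{\gamma_n}$.
The coding map $\pi\colon\cI^\N\to\Lambda$ is $\pi(\gamma)=\lim_n\Phi_{\gamma|n}(0)$.
For $\bz\in\cP$, put $\nu_\bz=\bz^\N$ and $\mu_\bz=\nu_\bz\circ\pi^{-1}$.
As $\bp$ is strictly positive, $\supp\mu_\bp=\Lambda$.

Constants implicit in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on the system, on $\bp$ and $q$, and on the parameter $\varepsilon$ fixed below.

\subsection{Entropy and Lyapunov exponents}\label{ss:ent}
For $\bw\in\cP$, the vector $\eta(\bw)$ gives column $\ell$ the mass $\sum_{\eta(i)=\ell}w_i$.
For two probability vectors on the same alphabet with $\supp\bw\subset\supp\bz$, put
\[
    H(\bw,\bz)=-\sum_{i\in\supp\bw}w_i\log z_i,\qquad H(\bw)=H(\bw,\bw).
\]
Gibbs' inequality states that $H(\bw,\bz)\ge H(\bw)$.
We abbreviate
\[
    H(\bw,\bz\mid\eta)=H(\bw,\bz)-H(\eta(\bw),\eta(\bz))=-\sum_{i\in\supp\bw}w_i\log\frac{z_i}{\eta(\bz)_{\eta(i)}}
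\]
and $H(\bw\mid\eta)=H(\bw,\bw\mid\eta)$.
The Lyapunov exponents of $\bv\in\eta(\cP)$ and $\bw\in\cP$ are
\[
    \chi_1(\bv)=-\sum_\ell v_\ell\log a_\ell,\qquad\chi_2(\bw)=-\sum_iw_i\log b_i.
\]

\subsection{Approximate squares}
Given $\gamma\in\cI^\N$ and $n\ge1$, let $r_n=a_{\gamma|n}$ and let $k_n$ be the least $k$ with $b_{\gamma|k}\le r_n$.
Then
\begin{equation}\label{e:k}
    b_{\min}r_n<b_{\gamma|k_n}\le r_n
    \qquad\text{and}\qquad
    cn\le k_n\le n,
\end{equation}
where $c=\log a_{\max}/\log b_{\min}>0$.
The \emph{approximate square} of level $n$ at $\gamma$ is
\[
    Q_n(\gamma)=\{\gamma'\in\cI^\N:\eta(\gamma'|n)=\eta(\gamma|n)\text{ and }\gamma'|k_n=\gamma|k_n\}.
\]
Both $r_n$ and $k_n$ are constant on this set, so the squares of level $n$ form a finite partition $\cQ_n$ of $\cI^\N$.
We regard each square as labelled by its level.
For $Q=Q_n(\gamma)$ write $r(Q)=r_n$.
The set $\pi(Q)$ lies in the rectangle
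\[
    R(Q)=S_{\gamma|n}([0,1])\times V_{\gamma|k_n}([0,1]),
\]
whose diameter is less than $2r(Q)$.

Let $\bl_n(\gamma)\in\cP$ be the vector of letter frequencies of $\gamma|n$.
The \emph{type} of $Q$ is the pair
\[
    (\bv_Q,\bw_Q)=\bigl(\eta(\bl_n(\gamma)),\,\bl_{k_n}(\gamma)\bigr).
\]
Membership of $Q$ prescribes $n$ columns, and then a letter within each of the first $k_n$ of them.
Hence, whenever $\nu_\bz(Q)>0$,
\begin{equation}\label{e:mass}
    -\log\nu_\bz(Q)=nH(\bv_Q,\eta(\bz))+k_nH(\bw_Q,\bz\mid\eta).
\end{equation}
Also, by \eqref{e:k},
\begin{equation}\label{e:size}
    -\log r(Q)=n\chi_1(\bv_Q)=k_n\chi_2(\bw_Q)+O(1).
\end{equation}

Separation is used only through the next lemma.

\begin{lemma}\label{l:sep}
    Under separation of principal projections, there is $\delta\in(0,1)$ such that $\pi^{-1}\bigl(B(\pi(\gamma),\delta r_n)\bigr)\subset Q_n(\gamma)$ for all $\gamma$ and $n$.
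\end{lemma}
\begin{proof}
    Take $\delta$ below all distances between distinct sets $\Phi_i(\Lambda)$ and between distinct sets $S_\ell(\Lambda_1)$.
    Let $\gamma'\notin Q_n(\gamma)$.
    If $\eta(\gamma)$ and $\eta(\gamma')$ first differ at a position $j+1\le n$, then $|\pi(\gamma)-\pi(\gamma')|\ge\delta a_{\gamma|j}>\delta r_n$.
    Otherwise $\gamma$ and $\gamma'$ first differ at a position $j+1\le k_n$, and $|\pi(\gamma)-\pi(\gamma')|\ge\delta b_{\gamma|j}>\delta r_n$.
\end{proof}

\subsection{The fine $L^q$-spectrum}\label{ss:lq}
A \emph{centred $\rho$-cover} of a set $F$ is a countable cover by closed balls $B(x_j,\rho_j)$ with $x_j\in F$ and $0<\rho_j\le\rho$.
Following \cite{Ol95}, with the sign convention of \cite{JKR}, define
\[
    \cH_\mu^{q,-t}(E)=\sup_{F\subset E}\,\sup_{\rho>0}\,\inf\sum_j\mu\bigl(B(x_j,\rho_j)\bigr)^q\rho_j^{-t}
    \qquad(E\subset\supp\mu),
\]
where the infimum runs over the centred $\rho$-covers of $F$.
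Then
\[
    \vartheta_\mu(q)=\sup\{t:\cH_\mu^{q,-t}(\supp\mu)<\infty\}.
\]

\section{Proof of the variational formula}\label{s:proof}
Fix $q\in\R$ and define continuous functions on $\eta(\cP)$ and $\cP$ by
\[
    \phi(\bv)=\frac{qH(\bv,\eta(\bp))-H(\bv)}{\chi_1(\bv)},
    \qquad
    \psi(\bw)=\frac{qH(\bw,\bp\mid\eta)-H(\bw\mid\eta)}{\chi_2(\bw)}.
\]
The first minimum in Theorem~\ref{it:main} is
\[
    s=\min_{\bw\in\cP}\{\phi(\eta(\bw))+\psi(\bw)\}.
\]

\subsection{Counting approximate squares}
The two lemmas of this subsection need no separation.

\begin{lemma}\label{l:count}
    For all $n\ge1$,
    \[
        \sum_{Q\in\cQ_n}\nu_\bp(Q)^q\,r(Q)^{-\phi(\bv_Q)-\psi(\bw_Q)}\lesssim(n+1)^{2N}.
    \]
\end{lemma}
\begin{proof}
    By \eqref{e:mass}, \eqref{e:size} and the boundedness of $\psi$, the term indexed by $Q$ is comparable to
    \[
        M(Q)=\exp\bigl(-nH(\bv_Q)-k_nH(\bw_Q\mid\eta)\bigr).
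    \]
    Fix a type $(\bv,\bw)$.
    Let $\bz\in\cP$ give each column $\ell$ the mass $v_\ell$, divided among its letters in proportion to $\bw$ (arbitrarily, if $\bw$ vanishes on that column).
    By \eqref{e:mass}, $M(Q)=\nu_\bz(Q)$ for every $Q\in\cQ_n$ of this type.
    These squares are disjoint, so their weights $M(Q)$ add up to at most $1$.
    Finally, a type is determined by at most $2N$ letter counts, each in $\{0,\dots,n\}$.
\end{proof}

Fix $\varepsilon>0$, and call a square $Q$ \emph{good} if $\phi(\bv_Q)\ge\phi(\eta(\bw_Q))-\varepsilon$.

\begin{lemma}\label{l:good}
    Every $\gamma\in\cI^\N$ lies in good squares of arbitrarily high level, and
    \begin{equation}\label{e:sum}
        \sum_{Q\text{ good}}\nu_\bp(Q)^q\,r(Q)^{-(s-2\varepsilon)}<\infty,
    \end{equation}
    where the sum includes all levels.
\end{lemma}
\begin{proof}
    Put $h_n=\phi(\eta(\bl_n(\gamma)))$.
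    The square $Q_n(\gamma)$ is good exactly when $h_n\ge h_{k_n}-\varepsilon$.
    As $(h_n)$ is bounded and $k_n\to\infty$, this holds for all large $n$ in any subsequence along which $h_n$ tends to its upper limit.

    A good square of level $n$ has $\phi(\bv_Q)+\psi(\bw_Q)\ge s-\varepsilon$ and $r(Q)\le a_{\max}^n$.
    By Lemma~\ref{l:count}, the sum in \eqref{e:sum} is therefore $\lesssim\sum_n(n+1)^{2N}a_{\max}^{\varepsilon n}<\infty$.
\end{proof}

\subsection{The lower bound}
For the rest of this section, assume separation of principal projections.

\begin{proposition}\label{p:lower}
    We have $\vartheta_\bp(q)\ge s$.
\end{proposition}
\begin{proof}
    Let $F\subset\Lambda$ and let $Q$ be a square for which $F\cap\pi(Q)$ is non-empty.
    We cover this set by $O(1)$ balls $B$ centred in it, each satisfying $\mu_\bp(B)^q\le\nu_\bp(Q)^q$.
    If $q\le0$, take one ball of radius $2r(Q)$; it contains $\pi(Q)$.
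    If $q>0$, take the balls of radius $\delta r(Q)$ about a maximal $\delta r(Q)$-separated subset, and use Lemma~\ref{l:sep}.

    Do this for all good squares of level at least $n$.
    By Lemma~\ref{l:good} we obtain a centred $2a_{\max}^n$-cover of $F$.
    Its cost at $t=s-2\varepsilon$ is at most a constant times the sum in \eqref{e:sum}, independently of $F$ and $n$.
    Thus $\vartheta_\bp(q)\ge s-2\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{l:typical}
    Let $\bw\in\cP$.
    For $\mu_\bw$-almost every $x$, we have $\dimloc(\mu_\bp,x)=u_\bp(\bw)$ and $\dimloc(\mu_\bw,x)=D(\bw)$.
\end{lemma}
\begin{proof}
    Let $\bz\in\{\bp,\bw\}$.
    For $\nu_\bw$-almost every $\gamma$, all letters lie in $\supp\bw$, and $\bl_n(\gamma)\to\bw$ by the strong law of large numbers.
    Then \eqref{e:mass} and \eqref{e:size} give $\log\nu_\bz(Q_n(\gamma))/\log r_n\to u_\bz(\bw)$.
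    With $x=\pi(\gamma)$, Lemma~\ref{l:sep} gives
    \[
        \mu_\bz(B(x,\delta r_n))\le\nu_\bz(Q_n(\gamma))\le\mu_\bz(B(x,2r_n)).
    \]
    Since $r_{n+1}\approx r_n$, it follows that $\dimloc(\mu_\bz,x)=u_\bz(\bw)$.
\end{proof}

\begin{proposition}\label{p:upper}
    We have $\vartheta_\bp(q)\le qu_\bp(\bw)-D(\bw)$ for every $\bw\in\cP$.
\end{proposition}
\begin{proof}
    Let $t>t'>qu_\bp(\bw)-D(\bw)$.
    By Lemma~\ref{l:typical}, there are $\rho_0>0$ and $F\subset\Lambda$ with $\mu_\bw(F)>0$ such that
    \[
        \mu_\bp(B(x,r))^q\,r^{-t'}\ge\mu_\bw(B(x,r))\qquad\text{for }x\in F,\ r\le\rho_0.
    \]
    For $\rho\le\rho_0$, every centred $\rho$-cover of $F$ therefore satisfies
    \[
        \sum_j\mu_\bp(B(x_j,\rho_j))^q\rho_j^{-t}\ge\rho^{t'-t}\mu_\bw(F).
    \]
    Letting $\rho\to0$ gives $\cH_{\mu_\bp}^{q,-t}(\Lambda)=\infty$.
\end{proof}

\subsection{Minimizing over a fibre}
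It remains to identify the two minima.

\begin{proof}[Proof of Theorem~\ref{it:main}]
    Propositions~\ref{p:lower} and~\ref{p:upper} give $\vartheta_\bp(q)=s$, which is the first formula.
    The second follows once we show that, for each $\bv\in\eta(\cP)$,
    \begin{equation}\label{e:fibre}
        \min\{\psi(\bw):\eta(\bw)=\bv\}=T_\bp(\bv,q).
    \end{equation}
    Put $t=T_\bp(\bv,q)$ and define $\bz\in\cP$ by
    \[
        z_i=v_{\eta(i)}\frac{p_i^qb_i^{-t}}{\sum_{\eta(j)=\eta(i)}p_j^qb_j^{-t}},
    \]
    so that $\eta(\bz)=\bv$.
    If $\eta(\bw)=\bv$, then \eqref{e:T} gives
    \[
        H(\bw,\bz)=H(\bv)+qH(\bw,\bp)-t\chi_2(\bw)-qH(\bv,\eta(\bp)).
    \]
    That is, $H(\bw,\bz)-H(\bw)=\chi_2(\bw)(\psi(\bw)-t)$.
    The left side is non-negative by Gibbs' inequality and vanishes at $\bw=\bz$.
    This proves \eqref{e:fibre}.
\end{proof}

\section{Gatzouras--Lalley measures without separation}\label{s:nosep}
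Now let $\mu_\bp$ be any Gatzouras--Lalley measure.
Lemma~\ref{l:sep} was used twice: at typical points in Lemma~\ref{l:typical}, and for $q>0$ in Proposition~\ref{p:lower}.
We supply a substitute for each use.

Distinct letters $i,j$ of one column have $V_i((0,1))\cap V_j((0,1))=\varnothing$.
Hence distinct squares of the same level have rectangles $R(Q)$ with disjoint interiors.
We can also fix $\delta\in(0,1)$ such that the following hold for all distinct columns $\ell,\ell'$ and all distinct letters $i,j$ of one column:
\begin{enumerate}
    \item[(a)] $S_\ell S_{\ell'}([0,1])$ and $V_iV_j([0,1])$ are contained in $(\delta,1-\delta)$;
    \item[(b)] the fixed point of $S_\ell$ is at distance more than $\delta$ from $S_{\ell'}([0,1])$.
\end{enumerate}
Indeed, the maps are increasing, so an interval in (a) contains $0$ or $1$ only if both maps fix that point, and disjointness forbids this.
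For (b), the fixed point of $S_\ell$ either lies in $S_\ell((0,1))$ or is a common endpoint of $[0,1]$ and $S_\ell([0,1])$.
In neither case can it belong to $S_{\ell'}([0,1])$.

\subsection{Typical points}

\begin{lemma}\label{l:typical2}
    If $\bw$ is strictly positive, then Lemma~\ref{l:typical} holds without separation.
\end{lemma}
\begin{proof}
    The proof of Lemma~\ref{l:typical} still works if $\delta$ is replaced by a sequence $e^{-o(n)}$ depending on $\gamma$.
    So it suffices to show, for $\nu_\bw$-almost every $\gamma$, that $|\pi(\gamma)-\pi(\gamma')|>e^{-o(n)}r_n$ uniformly over $\gamma'\notin Q_n(\gamma)$.
    Almost surely each two-letter word has positive limiting frequency in $\gamma$, so its next occurrence after position $n$ comes within $o(n)$ steps.

    Suppose that $\eta(\gamma'|n)\ne\eta(\gamma|n)$.
    Then there are at least two columns, so $\eta(\gamma_{m+1})\ne\eta(\gamma_{m+2})$ for some $m\in[n,n+o(n)]$.
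    By (a), the first coordinate of $\pi(\gamma)$ is at distance more than $\delta a_{\gamma|m}=e^{-o(n)}r_n$ from the complement of $S_{\gamma|n}((0,1))$.
    The first coordinate of $\pi(\gamma')$ lies in that complement.

    Otherwise $\gamma$ and $\gamma'$ first differ at a position at most $k_n$, in two letters $i,j$ of one column.
    The same argument applies to the second coordinate, using the interval $V_{\gamma|k_n}((0,1))$ and the next occurrence of $ij$ in $\gamma$ after position $k_n$.
\end{proof}

\subsection{Balls covered by good squares}
A ball may now meet several squares.
We choose its radius so that all of them are good.

\begin{lemma}\label{l:ball}
    Let $C=2/(\delta a_{\min})$ and let $\mathcal{G}_m$ be the family of good squares with $2^{-m}\le r(Q)\le C2^{-m}$.
    For every $x\in\Lambda$ there are infinitely many $m$ such that $\mathcal{G}_m$ covers $\pi^{-1}(B(x,2^{-m}))$.
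\end{lemma}
\begin{proof}
    The numbers $h_n$ in the proof of Lemma~\ref{l:good} depend only on the first $n$ columns, so they are defined for any column sequence $\omega\in\eta(\cI)^\N$.
    Call $n$ a \emph{peak} of $\omega$ if $h_n\ge h_k-\varepsilon$ whenever $cn\le k\le n$.
    By \eqref{e:k}, at a peak \emph{every} square of level $n$ with column word $\omega|n$ is good.
    Along a subsequence realizing $\limsup h_n$, all large $n$ are peaks.

    Let $y$ be the first coordinate of $x$.
    A \emph{coding} of $y$ is a sequence $\omega$ with $y\in S_{\omega|n}([0,1])$ for all $n$.
    There are one or two codings, since the intervals of each level have disjoint interiors.

    Suppose first that some coding $\omega$ is not eventually constant.
    Let $n_1<n_2<\cdots$ be the indices $n$ with $\omega_n\ne\omega_{n+1}$.
    For $n_j\le n\le n_{j+1}$, the frequency vector of $\omega|n$ lies on the segment joining those of $\omega|n_j$ and $\omega|n_{j+1}$.
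    The function $\phi$ is a convex function divided by a positive linear one, so its sublevel sets are convex.
    Therefore $h_n\le\max\{h_{n_j},h_{n_{j+1}}\}$.
    Also $h_n-h_{n-1}\to0$ by uniform continuity of $\phi$, and so
    \[
        \limsup_{j\to\infty}h_{n_j-1}=\limsup_{n\to\infty}h_n.
    \]
    Thus there are infinitely many peaks $n$ with $\omega_{n+1}\ne\omega_{n+2}$.
    For such $n$, property (a) shows that every $\gamma\in\pi^{-1}(B(x,\delta a_{\omega|n}))$ has $\eta(\gamma|n)=\omega|n$.
    Hence $Q_n(\gamma)\in\mathcal{G}_m$, where $m$ is least with $2^{-m}\le\delta a_{\omega|n}$.

    Suppose instead that every coding is constant after position $n_0$.
    For each coding, $h_n$ converges, so all large $n$ are peaks.
    By compactness, if $m$ is large and $\gamma\in\pi^{-1}(B(x,2^{-m}))$, then $\eta(\gamma|n_0)=\omega|n_0$ for some coding $\omega$.
    Let $n$ be largest with $\delta a_{\omega|n}\ge2^{-m}$; for large $m$ this is a peak.
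    If $\eta(\gamma)$ first differed from $\omega$ at a position $j+1\in(n_0,n]$, then (b) would give $|\pi(\gamma)-x|>\delta a_{\omega|j}\ge2^{-m}$.
    So $\eta(\gamma|n)=\omega|n$, and again $Q_n(\gamma)\in\mathcal{G}_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{it:nosep}]
    By Lemma~\ref{l:typical2}, Proposition~\ref{p:upper} holds for strictly positive $\bw$, so $\vartheta_\bp(q)\le s$ by continuity.
    Neither \eqref{e:fibre} nor the case $q\le0$ of Proposition~\ref{p:lower} used separation.
    It remains to prove that $\vartheta_\bp(q)\ge s$ when $q>0$.

    Let $F\subset\Lambda$, and let $F_m$ consist of the $x\in F$ for which $\mathcal{G}_m$ covers $\pi^{-1}(B(x,2^{-m}))$.
    Let $\mathcal{B}_m$ be the family of balls of radius $2^{-m}$ about a maximal $2^{-m}$-separated subset of $F_m$.
    By Lemma~\ref{l:ball}, $\bigcup_{m\ge m_0}\mathcal{B}_m$ is a centred $2^{-m_0}$-cover of $F$ for every $m_0$.

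    The rectangles $R(Q)$ with $Q\in\mathcal{G}_m$ have sides $\approx2^{-m}$.
    Their interiors have bounded overlap: those containing a given point come from a nested chain of squares, along which $r(Q)$ decreases geometrically.
    Comparing areas, each ball of $\mathcal{B}_m$ meets $O(1)$ of these rectangles.
    Each rectangle also meets $O(1)$ of the balls, because the centres are separated.
    Since $q>0$,
    \[
        \sum_{B\in\mathcal{B}_m}\mu_\bp(B)^q
        \le\sum_{B\in\mathcal{B}_m}\Bigl(\sum_{\substack{Q\in\mathcal{G}_m\\R(Q)\cap B\ne\varnothing}}\nu_\bp(Q)\Bigr)^q
        \lesssim\sum_{Q\in\mathcal{G}_m}\nu_\bp(Q)^q.
    \]
    Multiply by $2^{m(s-2\varepsilon)}$ and sum over $m\ge m_0$.
    Each square belongs to $O(1)$ families $\mathcal{G}_m$, so \eqref{e:sum} bounds the result independently of $F$ and $m_0$.
    Thus $\vartheta_\bp(q)\ge s-2\varepsilon$ for every $\varepsilon>0$.
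\end{proof}

\subsection{The multifractal formalism}
The last deduction is the usual tangent line argument, together with a check that Lemma~\ref{l:typical2} applies.

\begin{proof}[Proof of Corollary~\ref{ic:formalism}]
    Let $\bw$ minimize $qu_\bp-D$.
    We claim that $\bw$ is strictly positive.
    In the expression
    \[
        D(\bw)=\frac{1}{\chi_2(\bw)}H(\bw)+\Bigl(\frac1{\chi_1(\eta(\bw))}-\frac1{\chi_2(\bw)}\Bigr)H(\eta(\bw)),
    \]
    both coefficients are positive.
    If some $w_i$ vanishes, replace $\bw$ by $(1-\theta)\bw+\theta\bp$ with $\theta>0$ small.
    This raises $H(\bw)$ by at least a constant times $\theta\log(1/\theta)$ and lowers $H(\eta(\bw))$ by at most $O(\theta)$.
    It changes $u_\bp$ and the two coefficients by $O(\theta)$.
    So $qu_\bp-D$ decreases, a contradiction.

    By Theorem~\ref{it:nosep}, $\vartheta_\bp$ is concave, and the line $q'\mapsto q'u_\bp(\bw)-D(\bw)$ touches it from above at $q$.
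    Hence $u_\bp(\bw)=\alpha$ and $D(\bw)=q\alpha-\vartheta_\bp(q)=\vartheta_\bp^*(\alpha)$.
    Lemma~\ref{l:typical2} and the mass distribution principle now give $f_\bp(\alpha)\ge\vartheta_\bp^*(\alpha)$.

    Conversely, let $t<\vartheta_\bp(q)$ and $\varepsilon>0$.
    The set where $\dimloc(\mu_\bp,x)=\alpha$ is a countable union of sets $F$, on each of which $\mu_\bp(B(x,r))^q\ge r^{q\alpha+\varepsilon}$ for all $r$ below a common threshold.
    Since $\cH_{\mu_\bp}^{q,-t}(F)<\infty$, we get $\dimH F\le q\alpha+\varepsilon-t$.
    Letting $\varepsilon\to0$ and $t\to\vartheta_\bp(q)$ gives $f_\bp(\alpha)\le\vartheta_\bp^*(\alpha)$.
\end{proof}

\end{document}
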